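\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathsf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dgm}{Dgm}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\title[Tails of random Betti numbers]{The asymptotic tails of the Betti numbers\\
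of a random \v Cech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the $k$-dimensional holes in the union of unit balls centred at $n$
Poisson points (on average) in a large cube of $\R^d$, with $d\ge3$. We find
the exact order of the logarithm of both tails, for all deviations beyond the
Gaussian scale, uniformly over bounded intensities. The lower tail is
Gaussian. The upper tail is much heavier: one cluster of equally spaced points
creates $t$ holes at cost $t^{1/m}\log t$, where
$m=\min\{k+1,\lceil d/2\rceil\}$, and no cluster does better.

We also obtain large deviations principles for the Betti number and for the
persistence diagram in the thermodynamic regime. In the sparse regime, the
Poissonian large deviations principle holds if and only if the mean number of
holes is $o((\log n)^{m/(m-1)})$. For Betti numbers, this answers a question
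of Hirsch and Owada.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a finite set $X\subset\R^d$ is commonly summarized by the Betti
numbers
\begin{equation}\label{eq:intro}
 \beta_k=\dim H_k\Big(\bigcup_{x\in X}B(x,r)\Big),
\end{equation}
which count the $k$-dimensional holes of a union of balls. When $X$ is a sample
of about $n$ random points, their typical behavior is well understood. The
order of the mean was found in \cite{Kahle}. Laws of large numbers and central
limit theorems were proved in \cite{KM} in the \emph{sparse regime}, where most
balls are isolated, and in \cite{YSA,HST} in the \emph{thermodynamic regime},
where a ball meets a bounded number of others on average.

Much less is known about atypical behavior. For i.i.d.\ samples, the
concentration inequality of Yogeshwaran, Subag and Adler \cite{YSA} bounds the
probability of a deviation of order $n$ by $\exp(-n^{1/(4k)})$, up to a
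polynomial factor. Large deviations principles are available for cubical
models \cite{KHMT}, where the complexity per unit volume is bounded. For the
model \eqref{eq:intro}, Hirsch and Owada \cite{HO} proved one in the sparse
regime and in low dimension, and \emph{left open whether it holds in higher
dimensions}. To our knowledge, for $d\ge3$ and $k\ge1$ neither the speed of
large deviations nor a large deviations principle has been obtained so far.

\smallskip

We approach this problem with an idea from a different field. In their study
of a stochastic volatility model, Caravenna and Corbetta
\cite[Section~5]{CC} find the tail of a functional of a Poisson process in
three moves. They bound the functional deterministically by a power of the
number $N$ of points. They weigh this power against the Poisson cost
$N\log N$. Finally, they match the bound by forcing the points close to
\emph{equally spaced} positions. This overcrowding mechanism then competes with
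a Gaussian one, and the cheaper of the two gives the tail.

The same scheme works for Betti numbers. The relevant power is $N^m$, with
\begin{equation}\label{eq:m}
 m:=\min\{k+1,\lceil d/2\rceil\},
\end{equation}
which is the order of the largest Betti number that $N$ balls can have, by a
theorem of Edelsbrunner and Pach \cite{EP}. Two obstacles have to be overcome.
A Betti number is not a sum of local terms, and it is not monotone in $X$.
Moreover, a generic cluster has no holes, so we need extremal configurations
that survive perturbations of polynomial size.

\smallskip

Our main result is a two-sided estimate for both tails (Theorem~\ref{th:tail}).
It leads to a description of large deviations in the thermodynamic and sparse
regimes (Theorems~\ref{th:thermo} and~\ref{th:sparse}). The main points are the
following; see \S\ref{sec:disc} for further comments.
\begin{itemize}
\item The estimate is \emph{uniform} in the intensity, in the size of the
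window and in the deviation. It is an optimal concentration inequality, up to
the constant in the exponent.
\item In the thermodynamic regime, a deficit of order $n$ has probability
$e^{-\Theta(n)}$, while an excess of order $n$ has probability
$e^{-\Theta(n^{1/m}\log n)}$. In the second case, some unit cube contains
$\Theta(n^{1/m})$ points.
\item The principle of \cite{HO} extends to higher dimensions only below a
polylogarithmic threshold on the mean, and \emph{fails} above it.
\item The persistence diagram does not feel these clusters: it satisfies a
large deviations principle at speed $n$ with a non-degenerate rate function
(Theorem~\ref{th:dgm}).
\end{itemize}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:model} introduces the model.
\item Sections~\ref{sec:tail} and~\ref{sec:ldp} state the results on tail
probabilities and large deviations.
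\item Section~\ref{sec:key} contains the two key estimates: a concentration
bound and a stable extremal configuration.
\item Sections~\ref{sec:ptail} and~\ref{sec:pldp} derive the theorems.
\item Two standard facts are proved in Appendix~\ref{sec:app}.
\end{itemize}

\section{The model}\label{sec:model}

We fix integers $d\ge3$ and $1\le k\le d-1$, so that $m\ge2$ in \eqref{eq:m}.
Homology has coefficients in an arbitrary fixed field.

\subsection{The \v Cech complex}
For a finite set $X\subset\R^d$, let $U_r(X)$ be the union of the closed balls
$B(x,r)$, $x\in X$. The \v Cech complex $K_r(X)$ consists of the subsets of $X$
whose balls have a common point. By the nerve theorem, $U_r(X)$ and $K_r(X)$
have the same homology, compatibly with the inclusions in $r$. We set
\[
 K(X):=K_1(X),\qquad \beta(X):=\dim H_k(K(X)).
\]
Note that $\beta(X\cup X')=\beta(X)+\beta(X')$ when $\dist(X,X')>2$.

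\subsection{The Poisson sample}
Let $\cP$ be a Poisson process of intensity $\lambda$ on $W:=[0,L)^d$. Our
object of study is $\beta:=\beta(\cP)$. We set
\begin{equation}\label{eq:nmu}
 n:=\lambda L^d,\qquad \mu:=\lambda^{k+2}L^d .
\end{equation}
By scaling, this is the usual model of intensity $n$ on the unit cube with
radius $r=1/L$, and $\lambda=nr^d$.

We fix $\Lambda\ge1$ and always assume $\lambda\le\Lambda$. Unless otherwise
stated, $c,C\in(0,\infty)$ depend only on $d,k,\Lambda$, and may change from
line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $f\ll g$, $f\sim g$
for $f/g\to0$, $f/g\to1$. For large $L$ one has
$\E\beta\asymp\Var\beta\asymp\mu$ (see \S\ref{sec:sites}).

\subsection{Persistence}
For $s\le s'$, let $\beta^{s,s'}(X)$ be the rank of
$H_k(K_s(X))\to H_k(K_{s'}(X))$. The persistence diagram $\Dgm(X)$ is the
counting measure on $\mathbb H:=\{(s,s'):0\le s<s'<\infty\}$ that gives mass
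$\beta^{s,s'}(X)$ to the quadrant $[0,s]\times(s',\infty)$. Radon measures on
$\mathbb H$ carry the vague topology.

\section{Main results: tail probability}\label{sec:tail}

\subsection{Auxiliary functions}
Two costs compete in the upper tail:
\begin{equation}\label{eq:Psi}
 \Psi_1(t):=t\log\Big(1+\frac t\mu\Big),\qquad
 \Psi_2(t):=t^{1/m}\log\frac t\lambda .
\end{equation}
The first is the cost of $t$ additional holes scattered over the window; note
that $\Psi_1(t)\asymp t^2/\mu$ for $t\le\mu$. The second is the cost of packing
$t^{1/m}$ points in a bounded region. We write $Q_z:=z+[0,1)^d$ for $z\in\Z^d$.

\subsection{Tail probability}
The following result is proved in Section~\ref{sec:ptail}.

\begin{theorem}[Tail probability]\label{th:tail}
There is $C_0=C_0(d,k,\Lambda)$ such that the following holds whenever
$\lambda\le\Lambda$, $L\ge C_0$, $\mu\ge1$ and $t\ge C_0\sqrt\mu$.
\begin{enumerate}
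\item The upper tail satisfies
\begin{equation}\label{eq:upper}
 -\log\P(\beta\ge\E\beta+t)\asymp\min\{\Psi_1(t),\Psi_2(t)\}.
\end{equation}
\item If $t\le\E\beta$, the lower tail satisfies
\begin{equation}\label{eq:lower}
 -\log\P(\beta\le\E\beta-t)\asymp\frac{t^2}\mu .
\end{equation}
\item Along any family of values of $(\lambda,L,t)$ with
$\Psi_2(t)\ll\Psi_1(t)$,
\[
 \P\Big(c\,t^{1/m}\le\max_z|\cP\cap Q_z|\le C\,t^{1/m}
 \ \Big|\ \beta\ge\E\beta+t\Big)\to1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Fix $\lambda$, so that $\mu$ is proportional to $n$. The upper tail is Gaussian
for $t$ up to order $(n\log n)^{m/(2m-1)}$, and has exponent of order
$t^{1/m}\log t$ from there on. For loops and voids in $\R^3$ the transition is
at $(n\log n)^{2/3}$, and an excess of order $n$ costs $\sqrt n\log n$.
\end{remark}

\subsection{Discussion}\label{sec:disc}\mbox{}

\medskip\noindent
\textbf{Comparison with the volatility model.}
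In \cite{CC} the functional grows like $N^{1-2D}$, with $0<D<\frac12$, and the
deterministic bound is H\"older's inequality. Here the power is larger than
one, and the bound comes from the Upper Bound Theorem for polytopes. This is
why the points concentrate in a bounded region. In both problems the bound is
saturated by equally spaced points, which for us lie on $m$ short arcs.

\medskip\noindent
\textbf{Comparison with other functionals.}
A minimum of a Poissonian and a clustered cost is familiar from the upper tail
of triangle counts in random graphs \cite{Ch,DK}. Localization was proved for
the number of edges of a random geometric graph in \cite{CH}. For those counts
any dense cluster will do, and the exponent is the number of vertices of the
pattern. For $\beta$ the cluster must be finely structured, and the exponent
saturates at $\lceil d/2\rceil$.

\medskip\noindent
\textbf{What remains open.}
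We determine the order of the exponent in \eqref{eq:upper}, but \emph{not its
leading constant}. In \cite{CC} a fixed relative precision in the spacings is
enough, which has a negligible cost. We use a precision polynomial in $1/N$,
whose cost is comparable to the main term. An exact constant would require an
entropic refinement of the extremal problem of \cite{EP}. We do not treat
$\lambda\to\infty$, nor the part of the question in \cite{HO} that concerns
critical points and $\beta^{s,s'}$ with $s<s'$.

\section{Main results: large deviations}\label{sec:ldp}

A family of random variables $V$ satisfies the large deviations principle
(LDP) with speed $a\to\infty$ and rate function $I$ if $I$ is lower
semicontinuous and
\[
 \liminf\tfrac1a\log\P(V\in O)\ge-\inf_OI,\qquad
 \limsup\tfrac1a\log\P(V\in F)\le-\inf_FI
\]
for open sets $O$ and closed sets $F$. The results of this section are proved
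in Section~\ref{sec:pldp}.

\subsection{Thermodynamic regime}
Fix $\lambda$ and let $L\to\infty$. It is known that $\E\beta/L^d$ converges to
some $\hat\beta\in(0,\infty)$ \cite{YSA}.

\begin{theorem}[Thermodynamic regime]\label{th:thermo}\mbox{}
\begin{enumerate}
\item The family $\beta/L^d$ satisfies the LDP with speed $L^d$ and a convex
rate function $I$. One has $0<I<\infty$ on $[0,\hat\beta)$ and $I\equiv0$ on
$[\hat\beta,\infty)$.
\item For each $x>\hat\beta$ and all large $L$,
\[
 -\log\P(\beta\ge xL^d)\asymp\big((x-\hat\beta)L^d\big)^{1/m}\log L .
\]
\end{enumerate}
\end{theorem}

\subsection{Sparse regime}
The natural candidate for the rate function is now Poissonian:
\[
 J(x):=x\log\frac x\omega-x+\omega,\qquad
 \omega:=\frac1{(k+2)!}\int_{(\R^d)^{k+1}}
 \ind_{\{\beta(\{0,x_1,\dots,x_{k+1}\})=1\}}\,\mathrm dx ,
\]
with $J:=\infty$ on $(-\infty,0)$.

\begin{theorem}[Sparse regime]\label{th:sparse}
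Consider a family of values of $(\lambda,L)$ with $\lambda\to0$ and
$\mu\to\infty$.
\begin{enumerate}
\item For $0<x<\omega$ one has $\log\P(\beta\le x\mu)\sim-\mu J(x)$.
\item The family $\beta/\mu$ satisfies the LDP with speed $\mu$ and rate
function $J$ if and only if
\begin{equation}\label{eq:thr}
 \mu\ll(\log n)^{m/(m-1)} .
\end{equation}
\item If $\mu\gg(\log n)^{m/(m-1)}$, then for each $x>\omega$, eventually,
\[
 -\log\P(\beta\ge x\mu)\asymp\big((x-\omega)\mu\big)^{1/m}\log n\ll\mu .
\]
\end{enumerate}
\end{theorem}

\subsection{Persistence diagram}
For fixed $\lambda$, the mean of $\Dgm(\cP)/L^d$ converges vaguely to a Radon
measure $\hat\xi$ \cite{HST}. The next result is the \v Cech counterpart of
the principle proved in \cite{KHMT} for cubical filtrations.

\begin{theorem}[Persistence diagram]\label{th:dgm}
For fixed $\lambda$ and $L\to\infty$, the family $\Dgm(\cP)/L^d$ satisfies the
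LDP with speed $L^d$. The rate function is convex, has compact level sets, and
vanishes only at $\hat\xi$.
\end{theorem}

\section{Key estimates}\label{sec:key}

Given an integer $R\ge5$, let $N_z(X)$ be the number of points of $X$ in the
$A:=(2R+1)^d$ cubes $Q_{z'}$ with $|z'-z|_\infty\le R$. These cubes contain
all points within distance $4$ of $Q_z$. We take $R=5$ unless otherwise stated,
and write $N_z:=N_z(\cP)$. Let $\cZ_W$ be the set of $z$ such that $Q_z$ meets
$W$.

\begin{definition}
Let $h\in\{k+2,k+3\}$ and let $\cZ\subset\Z^d$ be finite. A measurable
functional $F$ with $F(\emptyset)=0$ has \emph{type} $(h,\cZ)$ if, for some
$\kappa$ and $R$,
\begin{equation}\label{eq:type}
 |F(X)-F(X\setminus Q_z)|\le
 \kappa\,\ind_{\{z\in\cZ\}}\,N_z(X)^m\,\ind_{\{N_z(X)\ge h\}}
\end{equation}
for all $z$ and all finite $X\subset W$ in general position.
\end{definition}

Since $N_z(\cdot)$ is monotone, we can remove cubes one at a time to get, for
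any $\cZ'\subset\Z^d$,
\begin{equation}\label{eq:remove}
 \Big|F(X)-F\Big(X\setminus\bigcup_{z\in\cZ'}Q_z\Big)\Big|\le
 \kappa\sum_{z\in\cZ\cap\cZ'}N_z(X)^m\,\ind_{\{N_z(X)\ge h\}} .
\end{equation}
Given $M>0$, call $Q_z$ \emph{dense} if $|X\cap Q_z|>M$. Let $X^M$ be the set
of points of $X$ outside the dense cubes. We write $F$ for $F(\cP)$ and $F^M$
for $F(\cP^M)$.

The first key estimate limits what overcrowding can achieve.

\begin{proposition}\label{pr:conc}
Let $F$ have type $(h,\cZ)$ and let $\nu\ge|\cZ|\lambda^h$. There are
$c,C,M_0$, depending also on $\kappa$ and $R$, such that for $M\ge M_0$ and
$t>0$
\begin{gather}
 \P(F\ne F^M)+\E|F-F^M|\le C\nu\,(\lambda/M)^{M/2},\label{eq:trunc}\\
 \P(|F^M-\E F^M|\ge t)\le2\exp\Big(-c\min\Big\{t\log\Big(1+\frac t\nu\Big),\
 \frac{t}{M^{m-1}}\log\frac M\lambda\Big\}\Big).\label{eq:concM}
\end{gather}
Moreover, for $t\ge C(1+\sqrt\nu)$,
\begin{equation}\label{eq:conc}
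 \P(|F-\E F|\ge t)\le\exp\Big(-c\min\Big\{t\log\Big(1+\frac t\nu\Big),\
 t^{1/m}\log\frac t\lambda\Big\}\Big).
\end{equation}
\end{proposition}

The second one shows that the power $m$ is attained in a stable way. The
configuration is a variant of the odd-dimensional one in \cite{EP}. We need the
quantitative stability, so we give an independent proof, based on linking
numbers.

\begin{proposition}\label{pr:arcs}
For every large integer $N$ there is a set $X_N\subset B(0,2)$ of at most $CN$
points, at mutual distance at least $\frac12N^{-3}$, with the following
property. Every finite set $X$ within Hausdorff distance $N^{-7}$ of $X_N$
satisfies $\beta(X)\ge(N/3)^m$.
\end{proposition}

\subsection{Preliminary results}
We begin with the deterministic bound. If $X$ consists of $N$ points in general
position, then
\begin{equation}\label{eq:ubt}
 \dim H_j(K(X))\le C\,N^{\min\{j+1,\lceil d/2\rceil\}} .
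\end{equation}
Indeed, $K(X)$ has at most $N^{j+1}$ simplices of dimension $j$. Also, $U_1(X)$
is homotopy equivalent to a subcomplex of the Delaunay triangulation \cite{Ed},
which has $O(N^{\lceil d/2\rceil})$ faces by the Upper Bound Theorem
\cite{McM}. This argument is recalled in \cite{EP}.

\begin{lemma}\label{le:type}
The functional $\beta(\cdot)$ has type $(k+2,\cZ_W)$, with $R=5$ and $\kappa=C$.
\end{lemma}

\begin{proof}
Let $V$ be the set of points of $X$ within distance $2$ of $Q_z$. Set
$X^0:=X\setminus Q_z$ and $V^0:=V\setminus Q_z$. A simplex with a vertex in
$Q_z$ has all its vertices in $V$. Hence the pairs $(K(X),K(X^0))$ and
$(K(V),K(V^0))$ have the same relative chain complex.

Consider $i:H_k(K(X^0))\to H_k(K(X))$. Its kernel is the image of the
connecting homomorphism, which by naturality factors through $H_k(K(V^0))$. Its
cokernel embeds in $H_k(K(V),K(V^0))$. Therefore
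\[
 |\beta(X)-\beta(X^0)|\le\beta(V^0)+\beta(V)+\dim H_{k-1}(K(V^0))
 \le C\,N_z(X)^m,
\]
by \eqref{eq:ubt}. Suppose now that $N_z(X)\le k+1$. A vertex in $Q_z$ has at
most $k$ neighbors, so it lies in no $(k+1)$-simplex and in at most one
$k$-simplex. That simplex appears in no $k$-cycle, because its facets through
the vertex cannot cancel. Thus $K(X)$ and $K(X^0)$ have the same $k$-cycles and
$k$-boundaries.
\end{proof}

Next we record the Poisson cost. From $\P(N_z=j)\le(eA\lambda/j)^j$ and
$\lambda\le\Lambda$, there is $j_0\ge4\Lambda^2$ such that
\begin{equation}\label{eq:pois}
 j^{2k+4}\,\P(N_z=j)\le
 \begin{cases}
 C\lambda^h & \text{if } h\le j<j_0,\\
 \lambda^h(\lambda/j)^{j/2} & \text{if } j\ge j_0 .
 \end{cases}
\end{equation}
Summing, we obtain for $M\ge j_0$
\begin{equation}\label{eq:pois2}
 \E[N_z^{2k+4};\,N_z\ge h]\le C\lambda^h,\qquad
 \E[N_z^{2k+4};\,N_z>M]\le C\lambda^h(\lambda/M)^{M/2}.
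\end{equation}
We also note that $\log(x/\lambda)\ge\max\{1,\frac12\log x\}$ for $x\ge j_0$.

The last tool is a martingale bound. It asks for locality of the bounds on the
increments, and not of the functional itself.

\begin{lemma}\label{le:mart}
Let $G$ be a square integrable functional with
$|G(\cP)-G(\cP\setminus Q_z)|\le Y_z$ a.s., where $Y_z$ depends only on the
points in the cubes $Q_{z'}$ with $|z'-z|_\infty\le R$. Then
$\Var G\le\sum_z\E Y_z^2$. If the $Y_z$ are bounded, then for $\theta\ge0$
\begin{equation}\label{eq:mart}
 \log\E\big[e^{\pm\theta(G-\E G)}\big]\le
 4\theta^2\sum_z\E\big[Y_z^2\,e^{4A\theta Y_z}\big].
\end{equation}
\end{lemma}

\begin{proof}
Enumerate $\cZ_W$ as $z_1,z_2,\dots$, and write $Y_i:=Y_{z_i}$. Let $\E_i$
denote conditional expectation given the points in the first $i$ cubes. Since
$G(\cP\setminus Q_{z_i})$ does not depend on the $i$-th cube,
\[
 \xi_i:=\E_iG-\E_{i-1}G=D_i-\E_{i-1}D_i,\qquad
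 D_i:=\E_i\big[G(\cP)-G(\cP\setminus Q_{z_i})\big].
\]
As $|D_i|\le\E_iY_i$, the variance bound follows, and
$|\xi_i|\le\E_iY_i+\E_{i-1}Y_i$.

Let $\varphi(x):=e^x-1-x$. Using $\E_{i-1}\xi_i=0$ and the convexity of
$\varphi$,
\[
 \E_{i-1}e^{\pm2\theta\xi_i}\le1+\E_{i-1}\varphi(2\theta|\xi_i|)\le1+\Gamma_i,
 \qquad\Gamma_i:=\E_{i-1}\varphi(4\theta Y_i).
\]
Thus $\prod_ie^{\pm2\theta\xi_i}/(1+\Gamma_i)$ has mean at most one. By the
Cauchy--Schwarz inequality,
\[
 \E\big[e^{\pm\theta(G-\E G)}\big]^2\le\E\prod_i(1+\Gamma_i).
\]
The cubes are independent, so $\Gamma_i$ depends only on those with
$|z'-z_i|_\infty\le R$. Split the $z_i$ into the $A$ residue classes modulo
$2R+1$. Within a class the $\Gamma_i$ are independent, and H\"older's
inequality bounds the last mean by $\prod_i(\E(1+\Gamma_i)^A)^{1/A}$. We
conclude by Jensen's inequality and
$(1+\varphi(x))^A\le1+\frac A2x^2e^{Ax}$ for $x\ge0$.
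\end{proof}

\subsection{Proof of Proposition~\ref{pr:conc}}\mbox{}

\medskip\noindent
\emph{Step 1. Truncation.}
By \eqref{eq:remove}, $|F-F^M|\le\kappa\sum_{z\in\cZ}N_z^m\ind_{\{N_z>M\}}$.
Together with \eqref{eq:pois2}, this gives \eqref{eq:trunc}.

\medskip\noindent
\emph{Step 2. Exponential moments.}
Since $(X\setminus Q_z)^M=X^M\setminus Q_z$, Lemma~\ref{le:mart} applies to
$F^M$ with
\[
 Y_z:=\kappa\,\ind_{\{z\in\cZ\}}\min\{N_z,AM\}^m\,\ind_{\{N_z\ge h\}} .
\]
Take $M\ge j_0$ and $0\le\theta\le c_1M^{1-m}\log(M/\lambda)$. Because $m\ge2$,
the function $x^{m-1}/\log(x/\lambda)$ is increasing on $[j_0,\infty)$. For
$j\ge j_0$ and $j':=\min\{j,AM\}$ it follows that
\[
 4A\theta\kappa\,(j')^m\le4A^m\kappa c_1\,j'\log\frac{j'}\lambda
 \le\frac j4\log\frac j\lambda ,
\]
provided $c_1$ is small. So the gain from $j$ points is at most half of the
cost in \eqref{eq:pois}. Treating $j<j_0$ separately,
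\[
 \E\big[Y_z^2e^{4A\theta Y_z}\big]\le
 C\lambda^he^{C\theta}+C\lambda^h\sum_{j\ge j_0}(\lambda/j)^{j/4}
 \le C\lambda^he^{C\theta}.
\]
Hence $\log\E[e^{\pm\theta(F^M-\E F^M)}]\le C_1\nu\theta^2e^{C_1\theta}$ for
some $C_1$.

\medskip\noindent
\emph{Step 3. Conclusion.}
Decrease $c_1$ so that $C_1c_1\le\frac12$, and choose
\[
 \theta:=c_1\min\{\log(1+t/\nu),\ M^{1-m}\log(M/\lambda)\}.
\]
From $\sqrt{1+x}\,\log(1+x)\le x$ we get $C_1\nu\theta e^{C_1\theta}\le t/2$.
Markov's inequality then bounds each tail by $e^{-\theta t/2}$, which is
\eqref{eq:concM}.

Finally, let $t\ge C(1+\sqrt\nu)$ with $C$ large, and take $M:=t^{1/m}$. Then
$\nu\le M^{2m}$, so the right side of \eqref{eq:trunc} is at most
$\exp(-\frac14M\log(M/\lambda))\le t/2$. Also
$\log(t/\lambda)\le2m\log(M/\lambda)$. Combining \eqref{eq:trunc} with
\eqref{eq:concM} at $t/2$ gives \eqref{eq:conc} with a prefactor $3$. The
prefactor can be absorbed, because the minimum in \eqref{eq:conc} is large in
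this range of $t$.\qed

\subsection{Proof of Proposition~\ref{pr:arcs}}\mbox{}

\medskip\noindent
\emph{Step 1. Equally spaced points on $m$ arcs.}
We have $m-1\le k\le2m-1$, and $k=2m-1$ occurs only when $d=2m$. Set $q:=m$ if
$k\le2m-2$, and $q:=m+1$ otherwise. In both cases
\[
 j:=k-q+1\in\{0,\dots,m-1\},\qquad d':=m+q-1\le d .
\]
We work in $\R^{d'}=\R^m\times\R^{q-1}$, with points $x=(y,w)$. Let
$e_1,\dots,e_m$ be the standard basis of $\R^m$. Let
$v_1,\dots,v_q\in\R^{q-1}$ be unit vectors forming a regular simplex centred at
the origin. Put $\eps:=N^{-3}$ and $\gamma(s):=\sqrt{1-(1-1/q)s^2}$. The set
$X^*$ consists of the points
\[
 a_i(s):=(se_i,\gamma(s)v_i),\qquad 1\le i\le m,\quad
 s\in\{0,\eps,2\eps,\dots,N\eps\},
\]
together with $a_q(0):=(0,v_q)$ if $q=m+1$.

\medskip\noindent
\emph{Step 2. The distance function.}
Use the convention $y_{m+1}:=0$, and define
\[
 f_i(x):=|y|^2-qy_i^2-2\langle w,v_i\rangle,\qquad1\le i\le q .
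\]
Then $\sum_if_i=0$. Since $|a_i(s)|^2=1+s^2/q$, expanding the square gives
\begin{equation}\label{eq:square}
 |x-a_i(s)|^2=1+f_i(x)+\frac{(s-qy_i)^2}q
 +|w|^2+2(1-\gamma(s))\langle w,v_i\rangle .
\end{equation}
We introduce new coordinates
\[
 u_i:=\frac{qy_i}\eps,\qquad g(u):=\sum_{i=1}^m\dist(u_i,\Z)^2,\qquad
 \zeta_i:=\frac q{\eps^2}f_i(x)+\dist(u_i,\Z)^2-\frac{g(u)}q .
\]
The map $w\mapsto(\langle w,v_i\rangle)_{i\le q}$ is a linear isomorphism onto
$\Pi:=\{\zeta\in\R^q:\sum_i\zeta_i=0\}$. Therefore $x\mapsto(u,\zeta)$ is a
homeomorphism of $\R^{d'}$ onto $\R^m\times\Pi$.

Consider the simplex $\Delta:=\{\zeta\in\Pi:\min_i\zeta_i\ge-1\}$. For
$(u,\zeta)\in[0,N]^m\times\Delta$ we have $|y|\le CN\eps$ and $|f_i|\le C\eps^2$,
hence $|w|\le CN^2\eps^2$. The last two terms of \eqref{eq:square} are thus
$O(N^4\eps^4)=O(N^{-8})$. Minimizing over $s$ and $i$, we obtain on this set
\begin{equation}\label{eq:dist}
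 \dist(x,X^*)^2=1+\frac{\eps^2}q\,\Phi(u,\zeta)+O(N^{-8}),\qquad
 \Phi(u,\zeta):=\frac{g(u)}q+\min_i\zeta_i .
\end{equation}

\medskip\noindent
\emph{Step 3. Linked spheres.}
For $\alpha\in(2\Z)^m\cap[1,N-1]^m$, define two cubes in $[0,N]^m$,
\[
 P_\alpha:=\alpha+[0,1]^{j+1}\times\{0\}^{m-j-1},\qquad
 P'_\alpha:=\alpha+\{\tfrac12\}^j\times[-\tfrac12,\tfrac12]^{m-j},
\]
and two spheres, in the coordinates $(u,\zeta)$,
\[
 \Sigma_\alpha:=\partial(P_\alpha\times\Delta),\qquad
 \Sigma'_\alpha:=\partial P'_\alpha\times\{0\}.
\]
Their dimensions are $k$ and $d'-k-1$. For large $N$ there are at least
$(N/3)^m$ values of $\alpha$.

On $\partial P_\alpha\times\Delta$, at most $j$ coordinates of $u$ are not
integers, and $\min_i\zeta_i\le0$. On $P_\alpha\times\partial\Delta$ we have
$g\le(j+1)/4$ and $\min_i\zeta_i=-1$. On $\Sigma'_\alpha$, at least $j+1$
coordinates of $u$ are half-integers. Hence
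\[
 \Phi\le\frac j{4q}\ \text{ on }\Sigma_\alpha,\qquad
 \Phi\ge\frac{j+1}{4q}\ \text{ on }\Sigma'_\alpha .
\]
Set $\rho^2:=1+\eps^2(j+\frac12)/(4q^2)$ and $\rho_\pm:=\rho\pm2N^{-7}$. Since
$\eps^2=N^{-6}$, relation \eqref{eq:dist} shows that for large $N$
\[
 \Sigma_\alpha\subset U_{\rho_-}(X^*),\qquad
 \Sigma'_\alpha\cap U_{\rho_+}(X^*)=\emptyset .
\]
The disk $P_\alpha\times\Delta$ misses $\Sigma'_{\alpha'}$ for
$\alpha'\ne\alpha$. It meets $\Sigma'_\alpha$ transversally at exactly one
point, namely the centre of $P_\alpha\times\{0\}$. So the matrix of linking
numbers of the $\Sigma_\alpha$ with the $\Sigma'_{\alpha'}$ is diagonal, with
entries $\pm1$. (If $\Sigma'_\alpha$ has dimension zero, we view it as a
reduced cycle.) Consequently, the classes of the $\Sigma_\alpha$ are linearly
independent in $H_k(U_{\rho_+}(X^*))$.

\medskip\noindent
\emph{Step 4. Stability.}
These classes remain independent when the balls are taken in $\R^d$, as one
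sees by projecting orthogonally onto $\R^{d'}$. Let $X_N:=X^*/\rho$, and note
that $1\le\rho\le2$. If $X$ is within Hausdorff distance $N^{-7}$ of $X_N$, then
\[
 U_{\rho_-}(X^*)\subset U_\rho(\rho X)\subset U_{\rho_+}(X^*).
\]
The spheres $\Sigma_\alpha$ therefore give independent classes of
$U_\rho(\rho X)$, and $\beta(X)\ge(N/3)^m$.\qed

\section{Proof of Theorem~\ref{th:tail} (tail probability)}\label{sec:ptail}

Throughout this section, $C_0$ is taken as large as needed.

\subsection{Isolated holes}\label{sec:sites}
By Lemmas~\ref{le:type} and~\ref{le:mart}, together with \eqref{eq:remove} and
\eqref{eq:pois2},
\begin{equation}\label{eq:var}
 \E\beta\le C\mu,\qquad\Var\beta\le C\mu .
\end{equation}
Place $\lfloor L/12\rfloor^d$ disjoint cubes of side $12$ in $W$, and call them
\emph{sites}. At the centre of each site, draw a regular simplex with $k+2$
vertices whose circumradius is just above $1$, and whose facets have
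circumradius below $1$. Its \v Cech complex is the boundary of a
$(k+1)$-simplex. This remains true if each vertex moves within a ball of small
fixed radius.

A site is \emph{marked} if it has exactly one point of $\cP$ in each of these
balls, and no other point. It is \emph{free} if it is marked or empty. Let $S$
be the number of free sites. Let $\cG$ be the $\sigma$-algebra generated by the
set of free sites and by the points outside them. By additivity,
\begin{equation}\label{eq:bin}
 \beta=\beta'+T,\qquad\beta'\text{ is $\cG$-measurable},\qquad
 T\text{ is }\mathrm{Bin}(S,\pi)\text{ given }\cG,
\end{equation}
where $\pi\asymp\lambda^{k+2}$. Taking the balls small, we may assume
$\pi\le\frac12$. Sites are free independently, with probability at least
$e^{-12^d\Lambda}$. It follows that $\E\beta\ge c\mu$ and $\Var\beta\ge c\mu$.

By \eqref{eq:var} and Chebyshev's inequality, with probability at least
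$\frac12$ we have both $S\asymp L^d$ and $|\E[\beta\,|\,\cG]-\E\beta|\le t$. On
this event $S\pi\asymp\mu$, and we apply Lemma~\ref{le:bin} with $u=2t$. For a
small constant $c_2$ this gives
\begin{align}
 \P(\beta\ge\E\beta+t)&\ge e^{-C\Psi_1(t)}&&\text{if }t\le c_2L^d,
 \label{eq:lb1}\\
 \P(\beta\le\E\beta-t)&\ge e^{-Ct^2/\mu}&&\text{if }t\le c_2\mu .
 \label{eq:lb2}
\end{align}

\subsection{Proof of Theorem~\ref{th:tail}, part (a)}
The upper bound on the probability is \eqref{eq:conc} with $F=\beta$ and
$\nu=C\mu$.

For the lower bound, fix a site $O$ and let $N:=\lceil3(2t)^{1/m}\rceil$.
Translate the set $X_N$ of Proposition~\ref{pr:arcs} to the centre of $O$.
Consider the event $E$ that each ball $B(x,N^{-7})$, $x\in X_N$, contains
exactly one point of $\cP$, and that $O$ contains no other point. These balls
are disjoint, so
\[
 \P(E)\ge e^{-12^d\Lambda}\big(c\lambda N^{-7d}\big)^{CN}\ge e^{-C\Psi_2(t)} .
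\]
On $E$ we have $\beta\ge\beta(\cP\setminus O)+2t$. The variable
$\beta(\cP\setminus O)$ is independent of $\cP\cap O$, and equals $\beta$ when
$O$ is empty. Hence
\[
 \P\big(\beta(\cP\setminus O)<\E\beta-t\big)\le
 e^{12^d\Lambda}\,\frac{\Var\beta}{t^2}\le\frac12 .
\]
We conclude that
\begin{equation}\label{eq:lb3}
 \P(\beta\ge\E\beta+t)\ge e^{-C\Psi_2(t)} .
\end{equation}
Together with \eqref{eq:lb1}, this proves \eqref{eq:upper} for $t\le c_2L^d$.
If $t>c_2L^d$, then $t/\mu>c_2\lambda^{-(k+2)}$, and
\[
 \Psi_1(t)\ge c\,t\,\big(1+\log^+\tfrac1\lambda\big)\ge c\,\Psi_2(t).
\]
In this range \eqref{eq:lb3} alone is enough.\qed

\subsection{Proof of Theorem~\ref{th:tail}, part (b)}
We first complete the lower bound. By \eqref{eq:remove}, $\beta=0$ when
$N_z\le k+1$ for all $z\in\cZ_W$. These events are decreasing, and each has
probability at least $\exp(-C\lambda^{k+2})$. The Harris inequality for Poisson
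processes \cite[Theorem~20.4]{LP} gives $\P(\beta=0)\ge e^{-C\mu}$. This covers
the range $c_2\mu\le t\le\E\beta$ left out by \eqref{eq:lb2}.

For the upper bound, \eqref{eq:conc} is too weak. We have to show that dense
cubes cannot destroy many holes. To this end we count only the holes that
survive whatever happens in the dense cubes.

\medskip\noindent
\emph{Step 1. A minorant.}
Let $M\ge M_0$, with $M_0>k+1$. Let $D$ be the set of points of $X^M$ within
distance $2$ of a dense cube, and define
\[
 b(X):=\rank\big[H_k(K(X^M))\to H_k(K(X^M),K(D))\big].
\]
Put $D':=D\cup(X\setminus X^M)$. A simplex of $K(X)$ that is not in $K(D')$ has
a vertex in $X^M\setminus D$, so it has no vertex in a dense cube. Hence the
pairs $(K(X^M),K(D))$ and $(K(X),K(D'))$ have the same relative chain complex.
The map defining $b(X)$ therefore factors through $H_k(K(X))$, and
\[
 b(X)\le\beta(X).
\]
The exact sequence of the pair gives $b(X)\ge\beta(X^M)-\beta(D)$. Every cube
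$Q_z$ that meets $D$ has $N_z(X)>M$. By \eqref{eq:remove}, \eqref{eq:pois2} and
\eqref{eq:trunc}, with $b:=b(\cP)$,
\begin{equation}\label{eq:bias}
 \E\beta-\E b\le C\mu\,(\lambda/M)^{M/2}\le C\mu\,M^{-(k+2)} .
\end{equation}

\medskip\noindent
\emph{Step 2. Its increments.}
Let $\mathsf Z$ and $\mathsf B$ be the spaces of $k$-cycles and $k$-boundaries
of $K(X^M)$, and let $\mathsf C$ be the space of $k$-chains of $K(D)$. Then
\[
 b(X)=\dim(\mathsf Z+\mathsf C)-\dim(\mathsf B+\mathsf C).
\]
If we delete the points in $Q_z$, both $K(X^M)$ and $K(D)$ can only lose
simplices. All vertices of a lost simplex lie in $X^M$, within distance $4$ of
$Q_z$. Each of the three spaces loses at most one dimension per lost simplex of
dimension $k$ or $k+1$.

If $N_z(X)\le k+1$, no dense cube is within distance $2$ of $Q_z$, so $D$ does
not change. Neither do $\mathsf Z$ and $\mathsf B$, as in the proof of
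Lemma~\ref{le:type}. Thus Lemma~\ref{le:mart} applies to $b$ with
\[
 Y_z:=C\min\{N_z,AM\}^{k+2}\,\ind_{\{N_z\ge k+2\}} .
\]

\medskip\noindent
\emph{Step 3. Conclusion.}
Let $\theta:=c_3t/\mu$ and $M:=\theta^{-1/(k+2)}$. Since $t\le\E\beta\le C\mu$,
a small $c_3$ ensures that $M\ge M_0$, and that the right side of
\eqref{eq:bias} is at most $t/2$. We have $\theta Y_z\le C$, so \eqref{eq:mart}
and \eqref{eq:pois2} give
\[
 \P(\beta\le\E\beta-t)\le\P(b\le\E b-t/2)
 \le\exp\big(-\theta t/2+C\mu\theta^2\big)\le e^{-ct^2/\mu},
\]
again for small $c_3$.\qed

\subsection{Proof of Theorem~\ref{th:tail}, part (c)}
Since $\Psi_1(t)\le t\log(1+t)$ and $\Psi_2(t)\ge1$, the assumption forces
$t\to\infty$ and $\Psi_2(t)\to\infty$. Fix a small $\delta>0$, and write
$N^*:=\max_z|\cP\cap Q_z|$. In the next two bounds, $c$ does not depend on
$\delta$.

Take $M=\delta t^{1/m}$. On the event $\{N^*\le M\}$ we have $\beta=\beta^M$.
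As $\mu\le t^2$, relation \eqref{eq:trunc} gives $|\E\beta-\E\beta^M|\le t/2$
eventually. By \eqref{eq:concM}, eventually,
\[
 \P\big(\beta\ge\E\beta+t,\ N^*\le\delta t^{1/m}\big)\le
 2\exp\big(-c\min\{\Psi_1(t),\,\delta^{1-m}\Psi_2(t)\}\big).
\]
Next, a union bound and \eqref{eq:pois2} give, eventually,
\[
 \P\big(N^*>t^{1/m}/\delta\big)\le\exp\big(-c\,\Psi_2(t)/\delta\big).
\]
For small $\delta$, both bounds are negligible compared with
\eqref{eq:lb3}.\qed

\section{Proof of Theorems~\ref{th:thermo}, \ref{th:sparse} and~\ref{th:dgm}
(large deviations)}\label{sec:pldp}

\subsection{Proof of Theorem~\ref{th:thermo}}
Part (b) is \eqref{eq:upper} with $t\sim(x-\hat\beta)L^d$.

For part (a), Lemma~\ref{le:lanford} gives a weak LDP with a convex rate
function $I$; that is, the upper bound holds for compact sets. By
\eqref{eq:var} we have $I(\hat\beta)=0$, and by \eqref{eq:lower} we have $I>0$
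on $[0,\hat\beta)$. Moreover $I(0)\le\lambda$, because $\cP$ is empty with
probability $e^{-\lambda L^d}$. By convexity, $I$ is finite on $[0,\hat\beta]$.

Fix $x>\hat\beta$. By part (b), if $x'$ is large enough, then eventually
\[
 \P(x\le\beta/L^d\le x')\ge\tfrac12\,\P(\beta\ge xL^d)=e^{-o(L^d)} .
\]
So $I$ has a zero in $[x,x']$, and by convexity it vanishes on $[\hat\beta,x]$.

It remains to prove the upper bound for a closed set $F$. It is trivial if $F$
meets $[\hat\beta,\infty)$. Otherwise $F\cap[0,\infty)$ is compact.\qed

\subsection{Proof of Theorem~\ref{th:sparse}}
Note that $L\to\infty$, and that $\log n\asymp\log(\mu/\lambda)$ by
\eqref{eq:nmu}.

\medskip\noindent
\emph{Step 1. Decomposition.}
Fix a large integer $\ell$. Place in $W$ the $\lfloor L/\ell\rfloor^d$ cubes of
the grid of mesh $\ell$, and call them \emph{blocks}. A block is \emph{marked}
if it contains exactly $k+2$ points, all at distance more than $2$ from its
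boundary, and these points have Betti number $1$. The number $T$ of marked
blocks is binomial. Its success probability tends to $0$ and
$\E T\sim\omega_\ell\mu$, where $\omega_\ell\to\omega$ as $\ell\to\infty$. Thus
\[
 \mu^{-1}\log\E[e^{\theta T}]\to\omega_\ell(e^\theta-1),\qquad\theta\in\R .
\]
By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, $T/\mu$ satisfies the
LDP with speed $\mu$. Its rate function $J_\ell$ is defined like $J$, with
$\omega_\ell$ in place of $\omega$.

We have $\beta=T+\beta'$, where $\beta'$ is the Betti number of the points
outside the marked blocks. Let $\cZ\subset\cZ_W$ index the unit cubes that lie
outside the blocks or within distance $2$ of the boundary of a block.
Eventually $|\cZ|\le CL^d/\ell$. We claim that $\beta'\le C(F_1+F_2)$, where
\[
 F_1:=\sum_{z\in\cZ}N_z^m\,\ind_{\{N_z\ge k+2\}},\qquad
 F_2:=\sum_{\text{blocks }O}|\cP\cap O|^m\,\ind_{\{|\cP\cap O|\ge k+3\}} .
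\]
Indeed, by \eqref{eq:remove}, deleting the cubes indexed by $\cZ$ changes
$\beta'$ by at most $CF_1$. What remains splits into separated pieces, one for
each unmarked block. If a piece has a hole, its block has at least $k+3$
points, since otherwise it would be marked. The claim follows from
\eqref{eq:ubt}.

The functional $F_1$ has type $(k+2,\cZ')$ with $|\cZ'|\le CL^d/\ell$, and its
constants $\kappa$, $R$ do not depend on $\ell$. The functional $F_2$ has type
$(k+3,\cZ_W)$ with $R=\ell$. By \eqref{eq:pois2},
\begin{equation}\label{eq:F12}
 \E F_1\le C\mu/\ell,\qquad\E F_2\le C_\ell\,\lambda\mu .
\end{equation}
In particular $\E\beta\sim\omega\mu$.

\medskip\noindent
\emph{Step 2. Part (a).}
The upper bound follows from $\beta\ge T$, letting $\ell\to\infty$. For the
lower bound, condition on the set of blocks that are marked or empty, and on
the points outside them, as in \eqref{eq:bin}. Then $\beta'$ is determined.
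The variable $T$ is dominated by a binomial variable $\bar T$ with
$\lfloor L/\ell\rfloor^d$ trials and mean $\sim\omega_\ell\mu$.

Fix $\eta\in(0,x)$. For large $\ell$, \eqref{eq:F12} shows that
$\P(\beta'\le\eta\mu)\ge\frac12$ eventually. Hence
\[
 \P(\beta\le x\mu)\ge\tfrac12\,\P\big(\bar T\le(x-\eta)\mu\big)
 =e^{-\mu J_\ell(x-\eta)+o(\mu)} .
\]
We let $\ell\to\infty$ and then $\eta\to0$.

\medskip\noindent
\emph{Step 3. Parts (b) and (c).}
Assume \eqref{eq:thr}, which means that $\mu^{1/m}\log(\mu/\lambda)\gg\mu$. We
apply \eqref{eq:conc} to $F_1$ with $\nu=C\mu/\ell$, and to $F_2$ with
$\nu=C\lambda\mu$. For every $\eta>0$ and all large $\ell$ this gives
\[
 \limsup\mu^{-1}\log\P(\beta'>\eta\mu)\le-c\,\eta\log(1+c\,\eta\ell).
\]
The right side tends to $-\infty$ as $\ell\to\infty$. Since $\beta=T+\beta'$
with $\beta'\ge0$, we obtain $\log\P(\beta\ge x\mu)\sim-\mu J(x)$ for
$x>\omega$. Together with part (a) this yields the LDP, because $J$ is
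continuous on $[0,\infty)$ and strictly monotone on each side of $\omega$.

If \eqref{eq:thr} fails, then $\log n\le B\mu^{1-1/m}$ along a subfamily, for
some $B<\infty$. Along it, \eqref{eq:lb3} gives, for $x>\omega$,
\[
 \liminf\mu^{-1}\log\P(\beta\ge x\mu)\ge-CB\,x^{1/m}.
\]
For large $x$ the right side exceeds $-J(x)$, so the LDP upper bound fails.
Finally, part (c) is \eqref{eq:upper} with $t\sim(x-\omega)\mu$.\qed

\subsection{Proof of Theorem~\ref{th:dgm}}
For $\delta>0$, let $X_\delta$ be obtained by rounding the points of
$X\subset W$ down to the lattice $\delta\Z^d$. Let $s<s'$ and
$\delta\sqrt d\le(s'-s)/2$. Then
\[
 U_s(X)\subset U_{(s+s')/2}(X_\delta)\subset U_{s'}(X).
\]
The \v Cech complex of the middle set has at most $C_{s,s'}L^d$ simplices of
dimension $k$, for $L\ge1$. Hence
\begin{equation}\label{eq:mass}
 \beta^{s,s'}(X)\le C_{s,s'}L^d .
\end{equation}
(A bound of this kind, also obtained by rounding, appears in \cite{EGS}.) Every
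compact subset of $\mathbb H$ is covered by finitely many quadrants with
$s<s'$. So all the measures $\Dgm(\cP)/L^d$ lie in one compact set.

For $f\in C_c(\mathbb H)$, the functional $\int f\,\mathrm d\Dgm(\cdot)$ is
additive over sets at distance more than some $r_0=r_0(f)$.
Lemma~\ref{le:lanford} gives a weak LDP with a convex rate function. By
compactness it is a full LDP, with compact level sets.

To identify the zeros, fix $f\in C_c(\mathbb H)$ and $\eta>0$. By the stability
theorem \cite{CEH}, the diagrams of $\cP$ and $\cP_\delta$ can be matched so
that points move by at most $\delta\sqrt d$ in each coordinate, and unmatched
points are that close to the diagonal. We also approximate $f$ uniformly by a
step function on a grid of small rectangles near its support. In view of
\eqref{eq:mass}, for small $\delta$ we obtain
\[
 \Big|\int f\,\mathrm d\Dgm(\cP)-G\Big|\le\eta L^d\qquad\text{for large }L,
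\]
where $G$ is a fixed finite linear combination of numbers
$\beta^{s,s'}(\cP_\delta)$.

The set $\cP_\delta$ is determined by $O(L^d)$ independent occupation
variables. Changing one of them adds or removes boundedly many simplices, so it
changes $G$ by a bounded amount. By the Azuma--Hoeffding inequality,
$L^{-d}\int f\,\mathrm d\Dgm(\cP)$ is within $3\eta$ of its mean, except with
probability exponentially small in $L^d$. This mean tends to
$\int f\,\mathrm d\hat\xi$. Hence the rate function is positive at every
measure other than $\hat\xi$. Its minimum is zero and is attained, so it
vanishes at $\hat\xi$.\qed

\appendix
\section{Miscellanea}\label{sec:app}

\subsection{Binomial lower bounds}

\begin{lemma}\label{le:bin}
Let $T$ be $\mathrm{Bin}(S,\pi)$ with $\pi\le\frac12$ and
$\sigma:=S\pi\ge c_0>0$. There is $C=C(c_0)$ such that, for $u\ge\sqrt\sigma$,
\begin{align*}
 \P(T\ge\sigma+u)&\ge e^{-Cu\log(1+u/\sigma)}&&\text{if }u\le S/8,\\
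 \P(T\le\sigma-u)&\ge e^{-Cu^2/\sigma}&&\text{if }u\le\sigma .
\end{align*}
\end{lemma}

\begin{proof}
Stirling's formula gives $\P(T=j)\ge c(1+j)^{-1/2}e^{-H(j)}$, where $H(j)/S$ is
the relative entropy of the Bernoulli law with parameter $j/S$ with respect to
the one with parameter $\pi$. One has $H(j)\le2(j-\sigma)^2/\sigma$ for all
$j$, and $H(j)\le j\log(j/\sigma)$ for $j\ge\sigma$.

If $u\le\sigma/4$, we sum over the integers $j$ with
$u\le\pm(j-\sigma)\le u+\sqrt\sigma$. There are at least $\sqrt\sigma/2$ of
them. If $u>\sigma/4$, we take $j=\lceil\sigma+u\rceil$ for the first bound and
$j=0$ for the second. Prefactors can be absorbed, since both exponents are
bounded away from zero.
\end{proof}

\subsection{Existence of the rate function}
The following is the classical argument of Ruelle and Lanford \cite{La}; see
also \cite[\S4.1.2]{DZ}. We fix $\lambda$.

\begin{lemma}\label{le:lanford}
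Let $G$ be either $\beta(\cdot)$ or $\Dgm(\cdot)$. Then $G(\cP)/L^d$ satisfies
a weak LDP with speed $L^d$ and a convex rate function.
\end{lemma}

\begin{proof}
A basic neighborhood is specified by finitely many linear functionals of $G$.
They form a vector $\bar G$ that is translation invariant, vanishes on the
empty set, and is additive over sets at distance more than some $r_0$. Let
\[
 p_L(x,\eta):=\P\big(|\bar G(\cP)/L^d-x|_\infty<\eta\big).
\]
We claim that for all $x_1,x_2$ and $\eta>0$
\begin{equation}\label{eq:super}
 \liminf_{L\to\infty}\frac{\log p_L(\frac{x_1+x_2}2,2\eta)}{L^d}\ge
 \frac12\sum_{i=1,2}\limsup_{L\to\infty}\frac{\log p_L(x_i,\eta)}{L^d}.
\end{equation}
Fix a small $\delta>0$. Choose large $\ell_1,\ell_2$ that nearly attain the two
upper limits. For large $L$, fill the $i$-th half of $W$ with cubes of side
$\ell_i$. We can do this so that all cubes are more than $r_0$ apart and at
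most a fraction $\delta$ of $W$ is uncovered.

Require the event defining $p_{\ell_i}(x_i,\eta)$ in each cube, and no points
elsewhere. For small $\delta$, additivity shows that this implies the event on
the left side of \eqref{eq:super}. Its probability is at least
\[
 e^{-\lambda\delta L^d}\prod_{i=1,2}p_{\ell_i}(x_i,\eta)^{L^d/(2\ell_i^d)},
\]
which proves the claim.

With $x_1=x_2$, relation \eqref{eq:super} shows that lower and upper limits
agree as the neighborhood shrinks. This gives the weak LDP, by
\cite[Theorem~4.1.11]{DZ}. For general $x_1,x_2$ it gives midpoint convexity of
the rate function, and convexity follows by lower semicontinuity.
\end{proof}

\end{document}
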